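\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sym}{\mathbin{\triangle}}
\newcommand{\dRS}{\delta_{\rm RS}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}

\title[Optimal stability for Riesz--Sobolev]{The optimal stability constant in the Riesz--Sobolev inequality via height transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the best constant in the quadratic stability of the Riesz--Sobolev inequality for three sets in $\R^n$, $n\ge2$, up to a dimensional factor and for all volumes. If the balls with these volumes have radii forming a triangle of area $S$ and angles $\theta_1,\theta_2,\theta_3$, the constant is comparable to $S^n\sin\theta_1\sin\theta_2\sin\theta_3$. Christ's stability theorem gives the exponent $2$ away from degenerate triangles, with an unspecified constant. Our estimate is uniform up to the Brunn--Minkowski endpoint and as one of the sets becomes small.

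The proof adapts the height transport method of Machado and Ramos. After the heights of the sets are transported to those of balls, the deficit becomes exactly an integral of nonnegative deficits of slices, with weights that do not depend on the sets.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Riesz--Sobolev inequality~\cite{Riesz,Sobolev,BLL} is the basic rearrangement principle for convolutions. It lies behind the classical proofs of the sharp Young and Hardy--Littlewood--Sobolev inequalities, and it contains the Brunn--Minkowski inequality as a limiting case. For a triple $\mathbf E=(E_1,E_2,E_3)$ of Borel subsets of $\R^n$ of finite measure, set
\[
 \cT(\mathbf E)=\iint \mathbf 1_{E_1}(x)\mathbf 1_{E_2}(y)\mathbf 1_{E_3}(-x-y)\dd x\dd y .
\]
Let $B$ be the unit ball, $\omega_n=|B|$, and define the \emph{radii} $r_j$ by $|E_j|=\omega_nr_j^n$. The inequality states that
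\[
 \dRS(\mathbf E):=\cT(r_1B,r_2B,r_3B)-\cT(\mathbf E)\ge0 .
\]

We call the radii \emph{admissible} if they are the sides of a nondegenerate triangle. We then write $S$ for its area and $\theta_j$ for the angle opposite to $r_j$. Burchard~\cite{Burchard} proved that, for admissible radii, equality holds only for homothetic ellipsoids whose centers add up to zero. The distance to these triples is measured by
\[
 \cA(\mathbf E)=\inf\ \max_{j}\frac{|E_j\sym(r_j\cE+v_j)|}{|E_j|},
\]
where $\cE$ ranges over centered ellipsoids of volume $\omega_n$ and $v_1+v_2+v_3=0$. We write $\operatorname{Dist}(\mathbf E)$ for the same quantity without the denominators.

Stability was established by Christ, see~\cite{Christ1D} for the line and~\cite{Christ} for all dimensions. He proved that for $n\ge1$ and $0<\rho<1$ there is $c(n,\rho)>0$ such that
\begin{equation}\label{eq.christ}
 \dRS(\mathbf E)\ge c(n,\rho)\operatorname{Dist}(\mathbf E)^2
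\end{equation}
whenever
\begin{equation}\label{eq.rho}
 r_k\le(1-\rho)(r_i+r_j)\ \text{ for }\{i,j,k\}=\{1,2,3\},\qquad \min_jr_j\ge\rho\max_jr_j .
\end{equation}
Frank and Lieb~\cite{FL} treated densities when one of the sets is a ball, Carlen and Maggi~\cite{CM} gave estimates for radially decreasing kernels, and Christ and Iliopoulou~\cite{CI} studied compact abelian groups.

The exponent in~\eqref{eq.christ} is optimal, but the theorem does not say how the constant behaves when the triangle degenerates. To our knowledge this has remained open for $n\ge2$. The constant must vanish at $r_3=r_1+r_2$, where the problem becomes the Brunn--Minkowski inequality. The extremizers are then all homothetic convex bodies, and stability is a different theorem~\cite{FHT}. The constant also vanishes in the isoperimetric regime $r_1\ll r_2\approx r_3$. Our main result gives its order for every triangle.

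\begin{theorem}\label{thm.main}
For every $n\ge2$ there are $c_n,C_n>0$ with the following properties. For admissible radii $r=(r_1,r_2,r_3)$, set
\[
 w_n(r)=S^n\sin\theta_1\sin\theta_2\sin\theta_3=\frac{8\,S^{n+3}}{(r_1r_2r_3)^2}.
\]
Every triple $\mathbf E$ with radii $r$ satisfies
\begin{equation}\label{eq.main}
 \dRS(\mathbf E)\ge c_n\,w_n(r)\,\cA(\mathbf E)^2 .
\end{equation}
Conversely, for every admissible $r$ there are triples with radii $r$ and with $\cA(\mathbf E)>0$ arbitrarily small such that $\dRS(\mathbf E)\le C_nw_n(r)\cA(\mathbf E)^2$.
\end{theorem}

Throughout, $\lesssim$ and $\asymp$ hide constants depending only on the dimension.

\begin{remark}
If $r_1\le r_2\le r_3$, Heron's formula gives
\begin{equation}\label{eq.w}
 w_n(r)\asymp r_3^{\,n-1}\,r_1^{(n-1)/2}\,(r_1+r_2-r_3)^{(n+3)/2}.
\end{equation}
The error of each set in~\eqref{eq.main} is measured relative to its own volume, so the shape of a very small set is controlled as precisely as that of the large ones. The constant $c_n$ is obtained by a compactness argument, and we make no claim on its dependence on $n$.
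\end{remark}

\begin{corollary}\label{cor.rho}
For $n\ge2$ and $0<\rho\le1/8$, the best constant in~\eqref{eq.christ} under~\eqref{eq.rho} satisfies $c(n,\rho)\asymp\rho^{n+1}$.
\end{corollary}
\begin{proof}
Order the radii. By~\eqref{eq.rho}, both $r_1$ and $r_1+r_2-r_3$ are at least $\rho r_3$, so $w_n(r)\gtrsim\rho^{n+1}r_3^{2n}$. Since $\operatorname{Dist}\le\omega_nr_3^n\cA$, the lower bound follows. The radii $(4\rho,1,1)$ satisfy~\eqref{eq.rho} and have $w_n\asymp\rho^{n+1}$. For these radii, the triples of Section~\ref{sec.sharp} have $\dRS\lesssim\rho^{n+1}s^2$ and $\operatorname{Dist}\gtrsim s$.
\end{proof}

\subsection*{Scheme of the proof}
Machado and Ramos~\cite{MR} recently reproved the sharp stability of the Pr\'ekopa--Leindler inequality by \emph{height transport}. They match the level sets of two functions through the monotone map between their height distributions, apply a geometric inequality to the matched pieces, and join the resulting information across overlapping ranges of heights. Monotone parametrizations of this kind go back to Henstock and Macbeath~\cite{HM}, see also Barthe~\cite{Barthe}.

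We follow this plan for the slices of the sets, which are also the objects of Burchard's induction on the dimension. The obstacle is that a slice of $E_1$ interacts with a whole range of slices of $E_2$, so a matching alone is not enough. We write the deficit as a linear expression in the products $|E_i||E_j|$, with coefficients given by the angles of the triangle. Height transport then assigns three angles to each pair of slices. A closed $1$-form shows that the corresponding deficits of the slices add up \emph{exactly} to $\dRS$.

In the transported variables, the relevant pairs of slices fill an ellipse that depends only on the radii. This is the source of uniformity. Chaining across the ellipse and using the theorem in dimension $n-1$, we obtain two estimates, each with weight $w_n$: the central slices are close to ellipsoids, and their volumes vary like those of a ball. The radii play almost no further role. A geometric argument using all directions turns the two estimates into~\eqref{eq.main}.

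Besides the Riesz--Sobolev inequality, we use two results of~\cite{Christ}. The first is~\eqref{eq.christ} for $n=1$ and $r_1=r_2=r_3$. The second is the following deformation, which rests on the symmetrizations of~\cite{BLL,Brock}. Its use to reduce to nearly optimal triples is also taken from~\cite{Christ}, as is the idea of linearizing in spherical harmonics.

\begin{proposition}[{\cite[Proposition~7]{Christ}}]\label{prop.flow}
For bounded sets $E_1,E_2,E_3\subset\R^n$ there are volume-preserving paths $[0,1]\ni s\mapsto E_j(s)$, continuous in measure, that join $E_j$ to $r_jB$ and along which $\cT$ is nondecreasing.
\end{proposition}

\subsection*{Organization of the paper}
Section~\ref{sec.transport} contains the slicing identity and Section~\ref{sec.quant} its quantitative consequences. We prove~\eqref{eq.main} in Section~\ref{sec.glue} and its optimality in Section~\ref{sec.sharp}.

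\section{The height transport method for the Riesz--Sobolev inequality}\label{sec.transport}

\subsection{A linear form of the deficit}
For $m\ge1$ and $\theta\in[0,\pi]$, let
\[
 \Gamma_m(\theta)=\frac{\int_0^\theta\sin^ms\dd s}{\int_0^\pi\sin^ms\dd s}.
\]
This is the fraction of the unit ball of $\R^m$ lying in $\{x_1>\cos\theta\}$. It is also the normalized measure of a cap of radius $\theta$ in $\Sph^{m+1}$. For $V=(V_1,V_2,V_3)\in[0,\infty)^3$, let $\Lambda_m(V)$ be the value of $\cT$ on the centered balls of $\R^m$ with volumes $V_j$. For $\theta\in[0,\pi]^3$, set
\[
 \Phi_m(\theta;V)=\Gamma_m(\theta_1)V_2V_3+\Gamma_m(\theta_2)V_1V_3+\Gamma_m(\theta_3)V_1V_2 .
\]

\begin{lemma}\label{lem.linear}
If $\theta_1+\theta_2+\theta_3\ge\pi$, then $\Lambda_m(V)\le\Phi_m(\theta;V)$. Equality holds if the radii of the three balls are admissible and the $\theta_j$ are the angles of their triangle.
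\end{lemma}
\begin{proof}
We start with the equality. The derivative $\partial\Lambda_m/\partial V_3$ is the volume of the intersection of two balls of radii $r_1,r_2$ with centers at distance $r_3$. Their radical hyperplane cuts this intersection into two caps, of volumes $\Gamma_m(\theta_2)V_1$ and $\Gamma_m(\theta_1)V_2$. The other derivatives are similar. Since $\Lambda_m$ is homogeneous of degree two, Euler's identity gives $\Lambda_m=\Phi_m$.

For the inequality, assume all $V_j>0$ and minimize $\Phi_m(\cdot\,;V)$ on the simplex $\sum\theta_j=\pi$. A minimum cannot lie in the interior of an edge, since $\Gamma_m'(0)=0$ and $\Gamma_m'>0$ on $(0,\pi)$. At a vertex the value is $V_iV_j\ge\Lambda_m(V)$. At an interior critical point, $\sin\theta_j$ is proportional to $V_j^{1/m}$, so we are in the case of equality.
\end{proof}

For a triple $\mathbf F$ in $\R^m$ we define
\[
 D_m(\theta;\mathbf F)=\Phi_m(\theta;|F_1|,|F_2|,|F_3|)-\cT(\mathbf F).
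\]
It is nonnegative when $\sum\theta_j\ge\pi$. It equals $\dRS(\mathbf F)$ when $\theta$ is the triple of angles of $\mathbf F$.

\subsection{Matching the heights}
Let $n\ge2$ and $m=n-1$. Let $\mathbf E$ have admissible radii, in any order, and fix $e\in\Sph^{n-1}$. Put $A_j=r_j^{-1}E_j$ and $H_{e,t}=\{x\cdot e=t\}$. The height distributions of $A_j$ and of $B$ have densities
\[
 a_j(t)=|A_j\cap H_{e,t}|,\qquad f(t)=\omega_m(1-t^2)_+^{m/2}.
\]
The monotone map $h_j:\R\to[-1,1]$ between them, and its derivative $\lambda_j$ where $|h_j|<1$, are given by
\[
 \int_{-\infty}^ta_j=\int_{-1}^{h_j(t)}f,\qquad \lambda_j(t)=\frac{a_j(t)}{f(h_j(t))}.
\]

Given $(t_1,t_2)\in\R^2$, define $t_3$ by $r_1t_1+r_2t_2+r_3t_3=0$. Let $F_j\subset e^\perp$ be the slice of $E_j$ at height $r_jt_j$. Define $\varphi,\psi,\chi\in[0,\pi]$ by
\[
 \cos\varphi=-h_1(t_1),\qquad\cos\psi=h_2(t_2),\qquad r_3\cos\chi=r_1\cos\varphi-r_2\cos\psi,
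\]
where we set $\chi=0$ if the last right-hand side exceeds $r_3$, and $\chi=\pi$ if it is below $-r_3$. The corresponding slices of the balls $r_jB$ have radii
\[
 \rho_1=r_1\sin\varphi,\qquad\rho_2=r_2\sin\psi,\qquad\rho_3=r_3\sin\chi .
\]
Let $\Theta(\theta;s,\chi)$ be the length of the interval
\[
 \{\omega\in[0,\pi]:\ \cos s\cos\chi+\sin s\sin\chi\cos\omega>\cos\theta\}.
\]
We assign to the triple $\mathbf F$ the angles
\[
 \theta_1'=\Theta(\theta_1;\psi,\pi-\chi),\qquad
 \theta_2'=\Theta(\theta_2;\varphi,\chi),\qquad
 \theta_3'=\Theta(\theta_3;\varphi,\psi).
\]

Suppose that $\varphi,\psi,\chi\in(0,\pi)$. The law of cosines for $r_1,r_2,r_3$ gives
\[
 \frac{\cos\theta_3-\cos\varphi\cos\psi}{\sin\varphi\sin\psi}=\frac{\rho_1^2+\rho_2^2-\rho_3^2}{2\rho_1\rho_2},
\]
and similarly for the other two angles. Hence $\theta'$ is the triple of angles of the triangle with sides $\rho_j$ if this triangle exists, and is a permutation of $(\pi,0,0)$ otherwise.

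If $\chi=0$, then $\theta_2'=\pi\mathbf 1_{\varphi<\theta_2}$ and $\theta_1'=\pi\mathbf 1_{\psi>\pi-\theta_1}$. Since $r_3=r_1\cos\theta_2+r_2\cos\theta_1$, one of these equals $\pi$, unless $(\varphi,\psi)=(\theta_2,\pi-\theta_1)$. The case $\chi=\pi$ is symmetric. Thus $\sum\theta_j'\ge\pi$ for almost every $(\varphi,\psi)$.

\begin{proposition}\label{prop.slice}
We have $D_m(\theta';\mathbf F)\ge0$ for almost every $(t_1,t_2)$, and
\begin{equation}\label{eq.slice}
 \dRS(\mathbf E)=r_1r_2\iint D_m(\theta';\mathbf F)\dd t_1\dd t_2 .
\end{equation}
\end{proposition}
\begin{proof}
If $|F_1||F_2|=0$, the sign is obvious. Elsewhere it follows from Lemma~\ref{lem.linear}, because the measure $a_1a_2\dd t_1\dd t_2$ has an absolutely continuous image in the variables $(\varphi,\psi)$.

\emph{Step 1: Two caps.} For $\theta\in(0,\pi)$, let
\[
 K_\theta(\varphi,\chi)=\int_0^\varphi\Gamma_m\bigl(\Theta(\theta;s,\chi)\bigr)\Gamma_n'(s)\dd s .
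\]
In polar coordinates on $\Sph^{n+1}$, this is the normalized measure of the intersection of two caps of radii $\varphi$ and $\theta$ whose centers are at distance $\chi$. In particular $K_\theta$ is continuous and $K_\theta(\pi,\chi)=\Gamma_n(\theta)$.

Where $0<\Theta<\pi$, differentiating $\cos\theta=\cos s\cos\chi+\sin s\sin\chi\cos\Theta$ gives
\[
 \partial_s(\sin s\sin\Theta)=\frac{\cos s\sin\chi-\sin s\cos\chi\cos\Theta}{\sin\chi\sin\Theta}=-\sin s\;\partial_\chi\Theta .
\]
So the $\chi$-derivative of the integrand is $-c\,\partial_s(\sin s\sin\Theta)^n$, with $c=c(n)>0$. Both vanish in the interior of the set where $\Theta\in\{0,\pi\}$. The integrand is locally Lipschitz in $\chi\in(0,\pi)$, uniformly in $s$, since $\Gamma_m\circ\arccos$ is Lipschitz. Therefore $K_\theta$ is $C^1$ on $[0,\pi]\times(0,\pi)$, and
\begin{equation}\label{eq.caps}
 \partial_\chi K_\theta(\varphi,\chi)=-c\,\bigl(\sin\varphi\,\sin\Theta(\theta;\varphi,\chi)\bigr)^n .
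\end{equation}

\emph{Step 2: A closed form.} Regard $\chi$ as a function of $(\varphi,\psi)\in[0,\pi]^2$, and set
\[
 \Psi(\varphi,\psi)=|E_1|\,K_{\theta_2}(\varphi,\chi)+|E_2|\,K_{\theta_1}(\psi,\pi-\chi).
\]
On the open region $\{0<\chi<\pi\}$, by~\eqref{eq.caps}, the derivative of the right-hand side in $\chi$ is a multiple of $(\rho_2\sin\theta_1')^n-(\rho_1\sin\theta_2')^n$. This vanishes by the law of sines, and trivially in the degenerate cases. Thus
\begin{equation}\label{eq.closed}
 \mathrm d\Psi=|E_1|\,\Gamma_m(\theta_2')\dd\Gamma_n(\varphi)+|E_2|\,\Gamma_m(\theta_1')\dd\Gamma_n(\psi).
\end{equation}
On each of the closed regions $\{\chi=0\}$ and $\{\chi=\pi\}$, $\Psi$ is the sum of a Lipschitz function of $\varphi$ and one of $\psi$, and their derivatives are again given by~\eqref{eq.closed}.

Each horizontal or vertical line crosses the interfaces at most twice, so $\Psi$ is Lipschitz. Along an absolutely continuous monotone path we may apply the chain rule separately in the three regions. Hence the integral of the right-hand side of~\eqref{eq.closed} along any such path from $(0,0)$ to $(\pi,\pi)$ equals
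\[
 \Psi(\pi,\pi)-\Psi(0,0)=|E_1|\Gamma_n(\theta_2)+|E_2|\Gamma_n(\theta_1).
\]

\emph{Step 3: Integration.} Use the variables $u_j=r_jt_j$, so that
\[
 |F_1|\dd u_1=|E_1|\dd\Gamma_n(\varphi),\qquad |F_2|\dd u_2=-|E_2|\dd\Gamma_n(\psi).
\]
Since $K_{\theta_3}(\pi,\cdot)=\Gamma_n(\theta_3)$,
\[
 \iint\Gamma_m(\theta_3')|F_1||F_2|\dd u_1\dd u_2=\Gamma_n(\theta_3)|E_1||E_2|.
\]
Next fix $u_3$ and let $u_1$ increase, so that $u_2=-u_1-u_3$ decreases. Then $(\varphi,\psi)$ follows a monotone absolutely continuous path from $(0,0)$ to $(\pi,\pi)$, and Step~2 gives
\[
 \int\bigl(\Gamma_m(\theta_2')|F_1|+\Gamma_m(\theta_1')|F_2|\bigr)\dd u_1=|E_1|\Gamma_n(\theta_2)+|E_2|\Gamma_n(\theta_1).
\]
Multiply by $|F_3|$, integrate in $u_3$, and add the previous identity. Since $\iint\cT(\mathbf F)\dd u_1\dd u_2=\cT(\mathbf E)$, the right-hand side of~\eqref{eq.slice} equals $D_n(\theta;\mathbf E)=\dRS(\mathbf E)$.
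\end{proof}

\section{The quantitative height transport}\label{sec.quant}

For a set $F\subset\R^m$ of positive measure, let $\alpha(F)=\inf|F\sym\cE|/|F|\le1$. The infimum is over all ellipsoids $\cE$, of any center and volume, including the empty one. Our induction hypothesis is the following.
\begin{enumerate}
\item[$(\mathrm H_m)$] Every triple $\mathbf F$ in $\R^m$ with admissible radii $r$ satisfies $\dRS(\mathbf F)\gtrsim w_m(r)\max_j\alpha(F_j)^2$.
\end{enumerate}
Inequality~\eqref{eq.main} in dimension $m$ implies $(\mathrm H_m)$.

\subsection{Overlapping chunks on the line}
The base case combines the truncation of Riesz, as used in~\cite{Burchard}, with the overlapping chunks of~\cite{MR}.

\begin{lemma}\label{lem.one}
$(\mathrm H_1)$ holds.
\end{lemma}
\begin{proof}
Write $|F_i|=\tau_j+\tau_k$ for $\{i,j,k\}=\{1,2,3\}$, with all $\tau_j>0$, and let $\tau=\min_j\tau_j$. Then $\Lambda_1=\tau_1\tau_2+\tau_2\tau_3+\tau_3\tau_1$, and Heron's formula gives $w_1\asymp\tau^2$.

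For $u<\tau_3$, remove from $F_1$ its leftmost part of measure $u$ and from $F_2$ its rightmost part of measure $u$. This lowers $\tau_3$ by $u$ and preserves $\tau_1,\tau_2$, so it lowers $\Lambda_1$ by $u|F_3|$. For fixed $z\in F_3$, the solutions of $x+y+z=0$ lost through $F_1$ and those lost through $F_2$ are two initial segments in $x$, each of measure at most $u$. Hence $\cT$ drops by at most $u|F_3|$, and the deficit does not increase. The same is true with left and right exchanged, and for the other pairs.

By such steps we can lower every $\tau_j$ to $\tau$, and what remains of $F_1$ can be any prescribed chunk $F_1\cap J$ of measure $2\tau$, with $J$ an interval. By~\eqref{eq.christ} for three equal radii, every such chunk is within $\eta:=C\sqrt{\dRS(\mathbf F)}$ of an interval in measure.

If $\eta\ge\tau/4$ we are done, since $\alpha\le1$. Otherwise cover $F_1$ by $O(|F_1|/\tau)$ chunks such that consecutive ones share measure at least $\tau$. Their approximating intervals then meet consecutively, so their union is an interval. This gives $\alpha(F_1)\lesssim\eta/\tau$, and the same argument applies to $F_2$ and $F_3$.
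\end{proof}

\subsection{The deficit of a triple of slices}
The volumes of the slices need not match the angles assigned to them. The next lemma shows that any mismatch is paid for by $D_m$.

\begin{lemma}\label{lem.fibre}
Assume $(\mathrm H_m)$. Let $\rho_1,\rho_2,\rho_3$ be the sides of a nondegenerate triangle with area $S$ and angles $\theta_j$, and let $s_*=\min_j\sin\theta_j$. Let $F_j\subset\R^m$ have volumes $V_j=\ell_j\omega_m\rho_j^m$, with $\ell_1,\ell_2>0$, and put $\Delta=1-\min_j\ell_j/\max_j\ell_j$. Then
\[
 D_m(\theta;\mathbf F)\gtrsim\ell_1\ell_2\Bigl[S^ms_*\,\Delta^2+w_m(\rho)\bigl(\alpha(F_1)^2+\alpha(F_2)^2\bigr)\Bigr].
\]
\end{lemma}
\begin{proof}
We have $D_m=[\Phi_m(\theta;V)-\Lambda_m(V)]+\dRS(\mathbf F)$, and both terms are nonnegative.

\emph{Step 1: Mismatch of volumes.} Since $\rho_j\rho_k\sin\theta_i=2S$, we have $\partial_{\theta_i}\Phi_m=c\,S^m\ell_j\ell_k$. Let $M$ be the largest of the three products $\ell_j\ell_k$. The smallest is then $M(1-\Delta)$. Decrease the angle corresponding to the largest product by $u$, and increase the one corresponding to the smallest by $u$. The sines change by factors $1+O(u/s_*)$. For $u=c's_*\Delta$ with $c'$ small, $\Phi_m$ therefore decreases by at least $c''S^mM\Delta u$. By Lemma~\ref{lem.linear},
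\[
 \Phi_m(\theta;V)-\Lambda_m(V)\gtrsim\ell_1\ell_2S^ms_*\Delta^2 .
\]
As $w_m(\rho)\le S^ms_*$, this proves the lemma when $\Delta\ge1/2$.

\emph{Step 2: A concavity gap.} Let $U=\Gamma_m^{1/(m+1)}$ and $k(x)=U(x)/x$. Then
\[
 k(x)^{m+1}=c\int_0^1y^m\Bigl(\frac{\sin xy}{xy}\Bigr)^m\dd y ,
\]
so $k\asymp1$ and $-k'(x)\gtrsim x$ on $(0,\pi]$. Writing
\[
 U(x)+U(y)-U(x+y)=x\,[k(x)-k(x+y)]+y\,[k(y)-k(x+y)],
\]
we find $c_0>0$ such that
\begin{equation}\label{eq.subadd}
 U(x)+U(y)\ge(1+c_0xy)\,U(x+y)\qquad(x,y>0,\ x+y\le\pi).
\end{equation}

\emph{Step 3: Comparable volumes.} Let $\Delta<1/2$. After a common dilation of the sets, all $\ell_j$ lie in $[1/2,1]$, and the radii $\tilde\rho_j$ of the $F_j$ satisfy $\tilde\rho_j\asymp\rho_j$. We show that $D_m\gtrsim w_m(\rho)\max_j\alpha(F_j)^2$. This claim is symmetric, so we may assume that $\tilde\rho_3$ is the largest.

Suppose that $\tilde\rho_1+\tilde\rho_2\ge(1+c_0\theta_1\theta_2)\tilde\rho_3$. Then $\tilde\rho$ is admissible, and by Heron's formula its area satisfies
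\[
 16\tilde S^2\ge\tilde\rho_1\tilde\rho_2\tilde\rho_3(\tilde\rho_1+\tilde\rho_2-\tilde\rho_3)\gtrsim\rho_1\rho_2\rho_3^2\sin\theta_1\sin\theta_2=4S^2 .
\]
Thus $w_m(\tilde\rho)\gtrsim w_m(\rho)$, and $(\mathrm H_m)$ gives the claim.

In the opposite case we use $\cT(\mathbf F)\le V_1V_2$ and $\Gamma_m(\theta_3)=1-\Gamma_m(\theta_1+\theta_2)$. By H\"older's inequality and~\eqref{eq.subadd},
\begin{align*}
 \frac{D_m}{V_1V_2}&\ge\tilde\rho_3^m\Bigl(\frac{\Gamma_m(\theta_1)}{\tilde\rho_1^m}+\frac{\Gamma_m(\theta_2)}{\tilde\rho_2^m}\Bigr)-\Gamma_m(\theta_1+\theta_2)\\
 &\ge\frac{\tilde\rho_3^m\,(U(\theta_1)+U(\theta_2))^{m+1}}{(\tilde\rho_1+\tilde\rho_2)^m}-\Gamma_m(\theta_1+\theta_2)
 \ \ge\ c_0\theta_1\theta_2\,\Gamma_m(\theta_1+\theta_2).
\end{align*}
Since $\Gamma_m(\theta_1+\theta_2)\gtrsim\sin^{m+1}\theta_3$ and $V_1V_2\sin^m\theta_3\asymp S^m$, we obtain $D_m\gtrsim w_m(\rho)$.
\end{proof}

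\subsection{Two estimates on the heights}
We return to the setting of Proposition~\ref{prop.slice} and put
\[
 \varepsilon=\sqrt{\dRS(\mathbf E)/w_n(r)},\qquad [x]=\min\{1,|x|\}.
\]
Let $\beta_j(e,t)$ be the distance in measure from $A_j\cap H_{e,t}$ to the ellipsoids of $H_{e,t}$.

Choose unit vectors $P,Q,R\in\R^2$ with $r_1P-r_2Q=r_3R$, so that $P\cdot Q=\cos\theta_3$. We parametrize the central pairs of slices by $\nu\in\R^2$ with $|\nu|\le3/4$, through
\begin{equation}\label{eq.nu}
 h_1(t_1)=-\nu\cdot P,\qquad h_2(t_2)=\nu\cdot Q .
\end{equation}
Then $\cos\chi=\nu\cdot R$, and $|F_j|=\ell_j\omega_m\rho_j^m$ with
\[
 \ell_1=\lambda_1(t_1),\qquad\ell_2=\lambda_2(t_2),\qquad\ell_3=\frac{a_3(t_3)}{f(\nu\cdot R)} .
\]
Let $\Delta(\nu)=1-\min_j\ell_j/\max_j\ell_j$.

\begin{proposition}\label{prop.heights}
Assume $(\mathrm H_{n-1})$ and $r_1\le r_2\le r_3$. For every $e$ there is $\kappa=\kappa(e)>0$ such that, for $j=1,2,3$,
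\begin{equation}\label{eq.two}
 \int_{|h_j|\le1/2}\bigl[\log(\lambda_j/\kappa)\bigr]^2\lambda_j\dd t\lesssim\varepsilon^2,
 \qquad
 \int_{|h_j|\le1/2}\beta_j(e,t)\dd t\lesssim\varepsilon .
\end{equation}
Moreover,
\begin{equation}\label{eq.Delta}
 \int_{|\nu|\le3/4}\Delta(\nu)^2\dd\nu\lesssim\varepsilon^2 .
\end{equation}
\end{proposition}
\begin{proof}
We use only that $r_3\ge\frac12\max\{r_1,r_2\}$. This condition survives the exchange of the labels $2$ and $3$, so the argument for the pair $(E_1,E_2)$ will also apply to $(E_1,E_3)$. Put $\sigma=\sin\theta_3$. By the law of sines, $\sin\theta_1\sin\theta_2\sin\theta_3\lesssim\sigma^2\min_j\sin\theta_j$.

\emph{Step 1: Integrating over the slices.} The triangle with sides $\rho_j$ is the orthogonal projection of the triangle with sides $r_j$ along the unit vector $(\nu,\sqrt{1-|\nu|^2})\in\R^3$. For $|\nu|\le3/4$, its sides, its area and the sines of its angles are therefore comparable to the original ones. Also
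\[
 r_1r_2\,\ell_1\ell_2\dd t_1\dd t_2=r_1r_2\,\sigma\dd\nu=2S\dd\nu .
\]
Proposition~\ref{prop.slice} and Lemma~\ref{lem.fibre} now give
\begin{equation}\label{eq.bulk}
 \int_{|\nu|\le3/4}\Bigl(\frac{\Delta^2}{\sigma^2}+\alpha(F_1)^2+\alpha(F_2)^2\Bigr)\dd\nu\lesssim\varepsilon^2 .
\end{equation}
This contains~\eqref{eq.Delta}. Since $\beta_j\dd t_j=\alpha(F_j)f(h_j)\dd h_j$, the Cauchy--Schwarz inequality gives the second estimate in~\eqref{eq.two} for $j=1,2$.

\emph{Step 2: Chaining.} Write $\log\ell_1=p_1(\xi)$ and $\log\ell_2=p_2(\eta)$, where $\xi=\nu\cdot P$ and $\eta=\nu\cdot Q$. Let $I=[-1/2,1/2]$. The strip $\{\xi\in I,\ |\eta-\xi\cos\theta_3|\le\sigma/2\}$ lies in the image of the disc $\{|\nu|\le3/4\}$. As $[p_1-p_2]\lesssim\Delta$, \eqref{eq.bulk} yields
\[
 \int_IJ\dd\xi\lesssim\sigma^3\varepsilon^2,\qquad
 J(\xi):=\int_{|\eta-\xi\cos\theta_3|\le\sigma/2}[p_1(\xi)-p_2(\eta)]^2\dd\eta .
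\]
If $|\xi-\xi'|\le\sigma/4$, the ranges of $\eta$ in $J(\xi)$ and $J(\xi')$ share an interval of length $\sigma/2$. Averaging the triangle inequality over this interval gives $[p_1(\xi)-p_1(\xi')]^2\lesssim(J(\xi)+J(\xi'))/\sigma$. Hence
\[
 \iint_{\xi,\xi'\in I,\ |\xi-\xi'|\le\sigma/4}[p_1(\xi)-p_1(\xi')]^2\dd\xi\dd\xi'\lesssim\sigma^3\varepsilon^2 .
\]
Join any two points of $I$ by $N=\lceil4/\sigma\rceil$ equal steps. The Cauchy--Schwarz inequality, the number of steps, and the Jacobian of the map from the endpoints to a single step each cost a factor $N$. Thus
\[
 \iint_{I\times I}[p_1(\xi)-p_1(\xi')]^2\dd\xi\dd\xi'\lesssim N^3\sigma^3\varepsilon^2\lesssim\varepsilon^2 .
\]
Taking $\log\kappa=p_1(\xi')$ for a suitable $\xi'$ proves the first estimate in~\eqref{eq.two} for $j=1$.

The same argument gives it for $j=2$ with some $\kappa'$. Integrating the triangle inequality over $|\nu|\le1/2$ shows that $[\log(\kappa/\kappa')]\lesssim\varepsilon$. So any $\kappa$ that works for $j=1$ also works for $j=2$. The pair $(E_1,E_3)$ gives the case $j=3$.
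\end{proof}

\section{Joining the slices: proof of the stability estimate}\label{sec.glue}

By Lemma~\ref{lem.one} and induction, it suffices to prove~\eqref{eq.main} in dimension $n\ge2$ assuming $(\mathrm H_{n-1})$. By approximation it suffices to treat bounded sets.

Suppose that the estimate fails. Then there is a sequence of triples, with varying radii $r_1\le r_2\le r_3$, along which $\varepsilon/\cA\to0$. We omit the index of the sequence. Since $\cA\le2$, we can choose $d\in(0,\cA]$ with $d\to0$ and $\varepsilon/d\to0$. Along the deformation of Proposition~\ref{prop.flow}, $\cA$ passes continuously to $0$ and $\varepsilon$ does not increase. So we may assume that $\cA(\mathbf E)=d$.

The maps $E_j\mapsto LE_j+v_j$, with $L$ linear, $|\det L|=1$ and $\sum v_j=0$, preserve $\varepsilon$ and $\cA$. After applying one of them, the functions $g_j=\mathbf 1_{A_j}-\mathbf 1_B$ satisfy
\begin{equation}\label{eq.setting}
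 \|g_j\|_{L^1}\lesssim d,\qquad d\to0,\qquad\varepsilon=o(d).
\end{equation}
The four lemmas below hold for any sequence satisfying~\eqref{eq.setting}.

\subsection{Central hyperplanes}
We write $\int_\cH$ for integration over $(e,t)\in\Sph^{n-1}\times[-1/4,1/4]$. Let
\[
 q_j(e,t)=\int_{H_{e,t}\cap2B}|g_j|,\qquad
 \zeta(e)=\varepsilon+d^2+\sum_j\int_{-1/4}^{1/4}q_j(e,t)^2\dd t .
\]
Since $|g_j|\le1$,
\[
 \int_\cH q_j^2\lesssim\iint\frac{|g_j(x)||g_j(y)|}{|x-y|}\dd x\dd y\lesssim d^{2-1/n}.
\]
By~\eqref{eq.setting} we have $h_j(t)=t+O(d)$ for $|t|\le1/3$, so the estimates~\eqref{eq.two} cover the interval $[-1/4,1/4]$. Consequently
\begin{equation}\label{eq.small}
 \int_\cH(\beta_j+q_j^2)=o(d),\qquad\int_{\Sph^{n-1}}\zeta=o(d).
\end{equation}

\begin{lemma}\label{lem.marg}
Let $b_j(e)=h_j(0)$. For every $e$ we have $|\kappa-1|+|b_j|\lesssim d$ and
\begin{gather}
 \int_{-1/4}^{1/4}\bigl|a_j-f-(\kappa-1)(tf)'-b_jf'\bigr|\dd t\lesssim\zeta,\label{eq.marg}\\
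 |r_1b_1+r_2b_2+r_3b_3|\lesssim r_3\zeta .\label{eq.center}
\end{gather}
\end{lemma}
\begin{proof}
All heights in this proof lie in $[-1/4,1/4]$. From $\int|a_j-f|\lesssim d$ we get $\int|\lambda_j-1|\lesssim d$. Together with~\eqref{eq.two}, this gives $|\kappa-1|\lesssim d$.

By~\eqref{eq.two}, the integral of $|\lambda_j-\kappa|$ over $\{\lambda_j\ge1/2\}$ is $O(\varepsilon)$. Here we use the Cauchy--Schwarz inequality where $\lambda_j\le3\kappa$, and $|\lambda_j-\kappa|\le\lambda_j$ where $\lambda_j>3\kappa$. On $\{\lambda_j<1/2\}$ we have $q_j\gtrsim1$, so this set has measure $O(\zeta)$. Hence
\begin{equation}\label{eq.affine}
 \int_{-1/4}^{1/4}|\lambda_j-\kappa|\dd t\lesssim\zeta,\qquad h_j(t)=\kappa t+b_j+O(\zeta).
\end{equation}
Inserting this in $a_j=\lambda_jf(h_j)$ and expanding to first order proves~\eqref{eq.marg}.

For~\eqref{eq.center} we may assume that $\zeta\le d$. Put $b=r_3^{-1}\sum r_jb_j$ and use the parametrization~\eqref{eq.nu} for $|\nu|\le1/8$. The three heights $t_j$ then lie in $[-1/4,1/4]$. Since $\sum r_jt_j=0$, \eqref{eq.affine} gives
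\begin{equation}\label{eq.h3}
 h_3(t_3)=\nu\cdot R+b+O(\zeta).
\end{equation}
Let $K$ be a large dimensional constant. By~\eqref{eq.two} and~\eqref{eq.Delta}, we have $\ell_1,\ell_2,\ell_3=\kappa+O(K\zeta)$ outside a set of $\nu$ of measure $O(K^{-2})$.

By~\eqref{eq.affine}, the set $X=\{t:|\lambda_3(t)-\kappa|>K\zeta\}$ has measure $O(1/K)$. When $\nu$ moves with velocity $Q-P$, both $h_1$ and $h_2$ increase at the rate $1-\cos\theta_3\ge1/2$. So $t_3$ is monotone along these lines. Since $r_2\ge r_3/2$, its speed is bounded below wherever $\ell_2\le2$. Thus the set of $\nu$ with $\ell_2\le2$ and $t_3\in X$ has measure $O(1/K)$.

We can therefore choose $\nu$ outside both exceptional sets, with $|\nu\cdot R|\ge1/16$. As $\ell_3=\lambda_3(t_3)f(h_3(t_3))/f(\nu\cdot R)$, we obtain $f(h_3(t_3))=f(\nu\cdot R)+O(\zeta)$. Since $|f'|\gtrsim1$ near $\nu\cdot R$ and $b=O(d)$, \eqref{eq.h3} gives $b=O(\zeta)$.
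\end{proof}

Replacing $\kappa$ by the mean of $\lambda_1$ on $[-1/4,1/4]$ preserves the conclusions of the lemma and~\eqref{eq.affine}. So we may assume that $\kappa$ is measurable in $e$.

Let $N_\tau=\{x:||x|-1|<\tau\}$. For each hyperplane $H=H_{e,t}$, let $\cE_H$ be an ellipsoid attaining $\beta_j(e,t)$. By convexity, if $q_j+\beta_j$ is small, then $\cE_H$ is close to $B\cap H$ in the Hausdorff distance.

\begin{lemma}\label{lem.local}
For every fixed $\tau>0$ we have $\int_\cH\int_{H_{e,t}\setminus N_\tau}|g_j|=o(d)$. In particular, the integral of $|g_j|$ over any fixed compact set disjoint from $\Sph^{n-1}$ is $o(d)$.
\end{lemma}
\begin{proof}
If $q_j+\beta_j$ is below a threshold depending on $\tau$, then $\cE_H$ and $B\cap H$ agree outside $N_\tau$, and the inner integral is at most $\beta_j$. By~\eqref{eq.small}, the remaining hyperplanes have measure $o(d)$. On them the inner integral is at most $a_j+f\lesssim1+|\lambda_j-\kappa|$, and we conclude by~\eqref{eq.affine} and~\eqref{eq.small}. The last assertion follows by Fubini's theorem, since the set $\{e:|x\cdot e|\le1/4\}$ has measure bounded below for $x$ in a compact set.
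\end{proof}

\subsection{The weak limits}
Passing to a subsequence, $r_j/r_3\to\bar r_j$, and $g_j/d$ converges, against continuous functions of compact support, to a finite signed measure $\mu_j$. By Lemma~\ref{lem.local}, $\mu_j$ is supported on $\Sph^{n-1}$.

\begin{lemma}\label{lem.weak}
There are a traceless symmetric matrix $M$ and vectors $v_j$ with $\sum\bar r_jv_j=0$ such that $\mu_j$ has density $x\cdot Mx+v_j\cdot x$ on $\Sph^{n-1}$.
\end{lemma}
\begin{proof}
Along a further subsequence, $(\kappa-1)/d$ and $b_j/d$ have weak-$*$ limits $\bar\kappa$ and $\bar b_j$ in $L^\infty(\Sph^{n-1})$. By~\eqref{eq.center} and~\eqref{eq.small}, $\sum\bar r_j\bar b_j=0$.

Test~\eqref{eq.marg} against $Y(e)\phi(t)$, where $Y$ is a spherical harmonic of degree $l$ and $\phi\in C_c^\infty(-1/4,1/4)$. The term $a_j-f$ produces $\int g_jG$, with $G(x)=\int Y(e)\phi(x\cdot e)\dd e$. By Lemma~\ref{lem.local}, $d^{-1}\int g_jG\to\int G\dd\mu_j$. The Funk--Hecke formula~\cite{Groemer} gives, for $|x|=1$,
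\[
 G(x)=|\Sph^{n-2}|\,Y(x)\int\phi(t)P_l(t)(1-t^2)^{\frac{n-3}2}\dd t,
\]
where $P_l$ is the normalized Gegenbauer polynomial, of exact degree $l$. On the other hand,
\[
 (tf)'=\omega_m(1-nt^2)(1-t^2)^{\frac{n-3}2},\qquad f'=-m\omega_m\,t\,(1-t^2)^{\frac{n-3}2}.
\]
As $\phi$ is arbitrary, we obtain the polynomial identity
\[
 |\Sph^{n-2}|\,P_l(t)\int Y\dd\mu_j=\omega_m(1-nt^2)\int Y\bar\kappa-m\omega_m\,t\int Y\bar b_j .
\]
It forces $\int Y\dd\mu_j=0$ for $l=0$ and for $l\ge3$. For $l=2$ it shows that $\int Y\dd\mu_j$ does not depend on $j$. For $l=1$ it shows that $\sum_j\bar r_j\int Y\dd\mu_j=0$.
\end{proof}

\subsection{From weak to strong convergence}

\begin{lemma}\label{lem.strong}
If $\mu_j=0$, then $\|g_j\|_{L^1}=o(d)$.
\end{lemma}
\begin{proof}
We drop the index $j$. Since $\int g=0$, $g\ge0$ outside $B$ and $\mu=0$, the mass of $g$ outside $3B$ is $o(d)$. With Lemma~\ref{lem.local} this gives
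\begin{equation}\label{eq.off}
 \int_{\R^n\setminus N_\tau}|g|=o(d)\qquad\text{for every }\tau>0 .
\end{equation}
It follows that $\int gG=o(d)$, uniformly for $G$ in any bounded equicontinuous family. It remains to control $g$ near the sphere.

\emph{Case $n=2$.} Test~\eqref{eq.marg} against two fixed functions in $C_c^\infty(-1/4,1/4)$ that are dual to $(tf)'$ and $f'$. This gives $|\kappa-1|+|b_j|\lesssim\zeta+o(d)$, uniformly in $e$, and hence $\int_\cH|a-f|=o(d)$. Therefore $\eta:=\beta+q^2+|a-f|$ satisfies $\int_\cH\eta=o(d)$.

For $|v|\le1/4$, let $x_\pm(v)=te\pm\sqrt{1+v-t^2}\,e^\perp$ be the two points of the line $H_{e,t}$ with $|x|^2=1+v$. Here $e^\perp$ denotes $e$ rotated by $\pi/2$. We claim that
\begin{gather}
 \int_{-1/4}^{1/4}\bigl|g(x_+(v))+g(x_-(-v))\bigr|\dd v\lesssim\eta,\label{eq.opp}\\
 \min\Bigl\{\int_0^{1/4}|g(x_+(v))|\dd v,\ \int_{-1/4}^0|g(x_+(v))|\dd v\Bigr\}\lesssim\eta.\label{eq.oneside}
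\end{gather}
Both are trivial unless $q+\beta$ is small. In that case we may replace $A\cap H$ by the interval $\cE_H$, at a cost $O(\beta)$. Its endpoints are $x_\pm(v_\pm)$, with $|v_\pm|\lesssim q+\beta$, and comparing lengths gives $|v_++v_-|\lesssim\eta$. For this interval, the left side of~\eqref{eq.opp} equals $|v_++v_-|$ and that of~\eqref{eq.oneside} vanishes. This proves the claim.

Let $g_v(\vartheta)$ be the value of $g$ at radius $\sqrt{1+v}$ and polar angle $\vartheta$. For fixed $v$, let $\vartheta$ and $\vartheta'$ be the polar angles of $x_+(v)$ and $x_-(-v)$. Then
\[
 \vartheta-\vartheta'=\pi-\arcsin\frac t{\sqrt{1+v}}-\arcsin\frac t{\sqrt{1-v}} .
\]
So the map $(e,t)\mapsto(\vartheta,\vartheta')$ has bounded Jacobian, and its image contains $\{|\vartheta-\vartheta'-\pi|\le1/2\}$. Integrating~\eqref{eq.opp}, we get
\[
 \int_{-1/4}^{1/4}\iint_{|\vartheta-\vartheta'-\pi|\le1/2}|g_v(\vartheta)+g_{-v}(\vartheta')|\dd\vartheta\dd\vartheta'\dd v=o(d).
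\]
The sum of a sufficiently large odd number of independent steps, uniform on $[\pi-1/2,\pi+1/2]$, has a density bounded below on the circle. By the triangle inequality, the last estimate therefore holds without the restriction on $\vartheta-\vartheta'$. If $\bar g(v)$ is the mean of $g_v$, it follows that
\[
 \iint|g_v(\vartheta)-\bar g(v)|\dd\vartheta\dd v=o(d),\qquad\int|\bar g(v)+\bar g(-v)|\dd v=o(d).
\]
Integrating~\eqref{eq.oneside} over $\cH$ and using the first relation, we see that the smaller of $\int_0^{1/4}|\bar g|$ and $\int_{-1/4}^0|\bar g|$ is $o(d)$. By the second relation, both are. Hence $\int_{N_{1/10}}|g|=o(d)$, and~\eqref{eq.off} finishes this case.

\emph{Case $n\ge3$.} Let $\tau_0\in(0,1/4)$ be a small dimensional constant, fixed below. By~\eqref{eq.small} and averaging over $\tau_0B$, there is a point $p\in\tau_0B$, depending on the term of the sequence, such that
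\begin{equation}\label{eq.point}
 \int_{\Sph^{n-1}}(\beta+q^2)(e,p\cdot e)\dd e=o(d).
\end{equation}
For $y\in\Sph^{n-1}$, put
\[
 u(y)=\int_0^{3/2}g(p+sy)s^{n-2}\dd s,\qquad W(y)=\int_0^{3/2}|g(p+sy)|s^{n-2}\dd s .
\]
Let $\Sigma_e=\Sph^{n-1}\cap e^\perp$, and let $\Pi_e$ be the orthogonal projection of $L^2(\Sigma_e)$ onto the polynomials of degree at most two. For $H=p+e^\perp$ we claim that
\begin{equation}\label{eq.section}
 \begin{gathered}
 \int_{\Sigma_e}(W-|u|)+\int_{(H\cap2B)\setminus N_{1/8}}|g|\lesssim\beta+q^2,\\
 \int_{\Sigma_e}|u-\Pi_eu|\lesssim\tau_0\int_{\Sigma_e}W+\beta+q^2 .
 \end{gathered}
\end{equation}
Again this is trivial unless $q+\beta$ is small, and then we may replace $A\cap H$ by $\cE_H$ at a cost $O(\beta)$. The function $\mathbf 1_{\cE_H}-\mathbf 1_{B\cap H}$ vanishes outside $N_{1/8}$ and has constant sign on each ray from $p$. This gives the first line.

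For the second, write
\[
 \cE_H=\{p+y:\ y\in e^\perp,\ |p+y|^2-1<Z(y)\},
\]
where $Z$ is a small polynomial of degree at most two, normalized by $Z(0)=0$. The function $u$ associated with $\cE_H$ is $\frac12Z+O(\tau_0\|Z\|+\|Z\|^2)$ on $\Sigma_e$. Since $\|Z\|_{L^1(\Sigma_e)}$ is a norm on such polynomials, we have $\|Z\|\lesssim\int_{\Sigma_e}W+\beta\lesssim q+\beta$ when $\tau_0$ is small. As $\Pi_e$ is bounded on $L^1(\Sigma_e)$, \eqref{eq.section} follows.

Let $\mathcal Ku(y)$ be the average of $\Pi_eu(y)$ over $e\in\Sigma_y$. Integrating~\eqref{eq.section} in $e$ and using~\eqref{eq.point}, we find
\[
 \|W\|_1\le\|u\|_1+o(d),\qquad\|u-\mathcal Ku\|_1\le C\tau_0\|W\|_1+o(d).
\]
Fixing $\tau_0$ so that $C\tau_0\le1/2$, we obtain
\begin{equation}\label{eq.K}
 \|W\|_1\le2\|\mathcal Ku\|_1+o(d).
\end{equation}

By the first line of~\eqref{eq.section}, the part of $g$ outside $N_{1/8}$ contributes $o(d)$ to $\|W\|_1$. Hence $\|u\|_1\lesssim d$. Moreover, for continuous $Y$ and a continuous cutoff $\phi$ supported in $N_{1/4}$ and equal to one on $N_{1/8}$,
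\[
 \int uY=\int g(x)\phi(x)\,Y\Bigl(\frac{x-p}{|x-p|}\Bigr)\frac{\mathrm dx}{|x-p|}+o(d)=o(d).
\]
The operator $\mathcal K$ has the zonal kernel $k(y\cdot y')(1-(y\cdot y')^2)^{-1/2}$, where $k$ is a constant multiple of the reproducing kernel of $\Pi_e$. This kernel is integrable on $\Sph^{n-1}$ because $n\ge3$. So $\mathcal K$ is a limit, in the operator norm of $L^1$, of operators with continuous kernels. Each of these maps the bounded weak-$*$ null sequence $u/d$ to a sequence that tends to zero uniformly. Therefore $\|\mathcal Ku\|_1=o(d)$. By~\eqref{eq.K}, $\int_{N_{1/8}}|g|\lesssim\|W\|_1=o(d)$, and~\eqref{eq.off} finishes the proof.
\end{proof}

\subsection{Proof of~\eqref{eq.main}}
Take $M$ and $v_j$ from Lemma~\ref{lem.weak}. Put $v_1'=v_1$, $v_2'=v_2$ and $v_3'=-(r_1v_1+r_2v_2)/r_3$, so that $v_3'\to v_3$. Replace $E_j$ by
\[
 E_j'=\exp(-dM)E_j-d\,r_jv_j' .
\]
Since $\operatorname{tr}M=0$ and $\sum r_jv_j'=0$, this changes neither $\varepsilon$ nor $\cA$. The new functions $g_j'$ still satisfy~\eqref{eq.setting}. For $G\in C_c^1(\R^n)$, a change of variables and the divergence theorem give
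\[
 \frac1d\int g_j'G\longrightarrow\int G\dd\mu_j-\int_B\nabla G\cdot(Mx+v_j)\dd x=0 .
\]
Thus the new weak limits vanish, and Lemma~\ref{lem.strong} gives $\|g_j'\|_{L^1}=o(d)$ for $j=1,2,3$. This contradicts $\cA(\mathbf E')=d$, and~\eqref{eq.main} is proved.\qed

\section{Optimality of the constant}\label{sec.sharp}

We prove the second part of Theorem~\ref{thm.main}. Fix admissible radii $r_1\le r_2\le r_3$, and write $x=(x',x_n)$ with $x'\in\R^{n-1}$. For small $s>0$ let
\[
 E_j^s=\{x+s\,k_jx_1^2\,e_n:\ x\in r_jB\},\qquad
 k_1=\frac1{r_1},\quad k_2=\frac1{r_2},\quad k_3=-\frac1{r_1+r_2}.
\]
These sets have radii $r_j$, and $\cA(\mathbf E^s)\to0$ as $s\to0$.

For $j=1,2$, the set $r_j^{-1}E_j^s$ does not depend on the radii, and its radial function is $1+sx_1^2x_n+O(s^2)$. To first order, the radial function of an ellipsoid near $B$ is a polynomial of degree at most two. Since $n\ge2$, the function $x_1^2x_n$ is not of this form on $\Sph^{n-1}$. Hence
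\begin{equation}\label{eq.lower}
 \cA(\mathbf E^s)\ge\alpha(E_1^s)=\alpha(E_2^s)\gtrsim s .
\end{equation}

We compute the deficit chord by chord. Let $x_j'$ stand for $x'$, $y'$ and $-x'-y'$ respectively. The chords of $E_j^s$ above these points are intervals of half-lengths $\rho_j=(r_j^2-|x_j'|^2)_+^{1/2}$. Their centers add up to $s\gamma$, where
\[
 \gamma=\frac{x_1^2}{r_1}+\frac{y_1^2}{r_2}-\frac{(x_1+y_1)^2}{r_1+r_2}=\frac{r_1r_2}{r_1+r_2}\Bigl(\frac{x_1}{r_1}-\frac{y_1}{r_2}\Bigr)^2 .
\]
Three intervals whose centers add up to $c$ have deficit at most $c^2$. If one half-length exceeds the sum of the other two, the deficit vanishes for small $c$. By dominated convergence,
\[
 \limsup_{s\to0}\frac{\dRS(\mathbf E^s)}{s^2}\le\int_\Omega\gamma^2\dd x'\dd y',
\]
where $\Omega$ is the set of $(x',y')$ for which the $\rho_j$ are admissible.

Let $z_1,z_2\in\R^2$ satisfy $|z_1|=r_1$, $|z_2|=r_2$ and $|z_1+z_2|=r_3$. The quadratic form
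\[
 (a,b)\mapsto|az_1+bz_2|^2-|ax'+by'|^2
\]
takes the values $\rho_1^2,\rho_2^2,\rho_3^2$ at $(1,0)$, $(0,1)$ and $(1,1)$, so it is positive definite on $\Omega$. Hence every point of $\Omega$ has the form $(Lz_1,Lz_2)$ for a linear contraction $L:\R^2\to\R^{n-1}$. It follows that $|\Omega|\lesssim|\det(z_1,z_2)|^{n-1}\lesssim S^{n-1}$. Since $\theta_3\ge\pi/3$, it also follows that on $\Omega$
\[
 \gamma\le r_1\Bigl|\frac{z_1}{r_1}-\frac{z_2}{r_2}\Bigr|^2=4r_1\cos^2\frac{\theta_3}2\le4r_1\sin^2\theta_3 .
\]
By the law of sines, $w_n(r)=\frac12(r_2/r_3)^2S^{n-1}r_1^2\sin^4\theta_3$, and $r_2\ge r_3/2$. Thus $\dRS(\mathbf E^s)\lesssim w_n(r)s^2$ for all sufficiently small $s$. Together with~\eqref{eq.lower}, this completes the proof of Theorem~\ref{thm.main}.\qed

\end{document}
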